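\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-Pseudo-Arithmetic Lattices from Two Adjoint Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Kolpakov's theorem that the reflection groups
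of the Ma--Zheng polytopes \(P_{11,6},P_{11,7},P_{11,8}\subset\HH^4\) have
adjoint trace fields that are not totally real, and so are not
pseudo-arithmetic.  Four facet normals form a simple system of type \(F_4\).
In the usual coordinates of that root system, another normal has two
coordinates \(x,y\) with
\[
 x+y=1,\qquad x^2=\varphi y^2,\qquad \varphi=\tfrac12(1+\sqrt5).
\]
Two adjoint traces differ by \(12y+6\).  Hence the trace field contains
\(\sqrt\varphi\), which has a nonreal conjugate.  The proof uses only the
dihedral angles.  It needs neither the computed distances between facets nor
Vinberg's theorem on cyclic products.
\end{abstract}

\section{Introduction}

\subsection{The question and the theorem}

Emery and Mila \cite[Questions~1.8 and~1.10]{EM} asked if a lattice in
\(\PO(n,1)\) with \(n>3\) must be pseudo-arithmetic, or at least must have a
totally real adjoint trace field.  Kolpakov \cite[Theorem~1.1]{K} found three
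counterexamples among the Coxeter \(4\)-polytopes with seven facets classified
by Ma and Zheng \cite{MZ}.  We reprove his theorem in the following explicit
form.  Throughout, \(\varphi=2\cos(\pi/5)=(1+\sqrt5)/2\), so that
\(\varphi^2=\varphi+1\).

\begin{theorem}[Main theorem]
\label{thm:main}
Let \(j\in\{6,7,8\}\), and let \(\Gamma_{11,j}<\PO(4,1)\) be generated by the
facet reflections of the finite-volume Coxeter polytope \(P_{11,j}\) of
Table~\ref{tab:rows}.  The adjoint trace field of \(\Gamma_{11,j}\) contains
\(\sqrt\varphi\) and is not totally real.  In particular, \(\Gamma_{11,j}\) is
not pseudo-arithmetic.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{K}}]
\label{cor:manifolds}
Some orientable noncompact hyperbolic \(4\)-manifold of finite volume has a
fundamental group that is not pseudo-arithmetic.
\end{corollary}

The only earlier proof we know is the one in \cite{K}.  It starts from the
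nested radical that the census gives for the hyperbolic cosine of a distance
between two facets.  Eliminating that radical gives a quadratic relation
whose discriminant has a negative conjugate.  Vinberg's theorem \cite{V71},
that the cyclic products of the Gram matrix generate the adjoint trace field,
then carries the conclusion over to the group.  In related earlier work, Guo,
Ma, Zang and Zheng \cite[Section~4]{GMZZ} observed a Gram entry that is not
totally real in a cusped Coxeter \(4\)-polytope, and used it to rule out
quasi-arithmeticity.

\subsection{Definitions and notation}
\label{subsec:definitions}

Let \(V=\R^5\) carry the form \(\ip vw=v_1w_1+\dots+v_4w_4-v_5w_5\).  We regard
\(\PO(4,1)\) as the subgroup of \(\mathrm O(V)\) that preserves each sheet of
the hyperboloid \(\ip vv=-1\).  A \emph{unit vector} is a vector \(e\) with
\(\ip ee=1\), and its reflection is \(r_e(v)=v-2\ip ve\,e\).  If two facets of
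a polytope meet at angle \(\pi/m\), their outward unit normals have inner
product \(-\cos(\pi/m)\).

The \emph{adjoint trace field} \(k(\Gamma)\) is generated over \(\Q\) by the
numbers \(\tr\Ad\gamma\) for \(\gamma\in\Gamma\), where \(\Ad\) is the
conjugation action on \(\mathfrak{so}(V)\).  It is \emph{totally real} if all
its embeddings in \(\C\) land in \(\R\).  As in \cite[Section~1.4]{EM} and
\cite[Section~3.2]{K}, a lattice \(\Gamma\) is \emph{pseudo-arithmetic} if
\(k(\Gamma)\) is a totally real multiquadratic extension of a number field
\(k_0\), and the ambient group of \(\Gamma\) comes from an admissible
\(k_0\)-group by extension of scalars.  The proof uses only the requirement
of total reality; see also Remark~\ref{rem:definition}.

\subsection{The argument in one paragraph}

If \(\Gamma\) contains two reflections, a trace computation shows that
\(k(\Gamma)\) contains the squared inner product of their unit normals.  Put
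the \(F_4\) vertex of the polytope at the origin.  The angle conditions then
give one normal two coordinates \(1-y\) and \(y\), whose ratio is
\(\pm\sqrt\varphi\).  Pairing this normal with two mirrors through the origin
shows that \(y^2\) and \((y+1)^2\) both lie in \(k(\Gamma)\).  Therefore so do
\(y\) and \(\sqrt\varphi\).

\subsection{Status of the ingredients}

The examples, the main theorem and the use of the conjugation
\(\sqrt5\mapsto-\sqrt5\) come from \cite{MZ,K}.  The trace formula in
Section~\ref{sec:traces} is standard linear algebra.  Its consequence for
\(k(\Gamma)\) is an easy special case of Vinberg's theorem, and we prove it
directly.  The coordinates for \(F_4\) are classical
\cite[Planche~VIII]{B}, and describing mirrors in coordinates adapted to a
finite stabilizer is familiar from Vinberg's algorithm \cite{V72}.  Our
contribution is Lemma~\ref{lem:normal}, together with the choice of the two
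traces in \eqref{eq:two-traces}.  These replace the census radical, its
elimination, the discriminant computation and the cyclic-product field.

\section{Adjoint traces of products of two reflections}
\label{sec:traces}

The map sending \(u\wedge v\) to \(w\mapsto\ip vw\,u-\ip uw\,v\) is an
\(\mathrm O(V)\)-equivariant isomorphism \(\Lambda^2V\to\mathfrak{so}(V)\).
Thus
\begin{equation}
 \tr\Ad g=\tfrac12\bigl((\tr g)^2-\tr(g^2)\bigr)
 \qquad\text{for } g\in\mathrm O(V).
\label{eq:exterior}
\end{equation}

\begin{lemma}[Two reflections]
\label{lem:trace}
If \(e,f\in V\) are unit vectors, then \(\tr\Ad(r_er_f)=12\ip ef^2-2\).
\end{lemma}

\begin{proof}
Put \(c=\ip ef\) and \(g=r_er_f\).  Expanding the product gives
\(\tr g=5-2-2+4c^2=1+4c^2\).  The same formula applies to \(g^2=r_er_{e'}\),
where \(e'=r_f(e)\) and \(\ip e{e'}=1-2c^2\).  By \eqref{eq:exterior},
\[
 \tr\Ad g=\tfrac12\bigl((1+4c^2)^2-1-4(1-2c^2)^2\bigr)=12c^2-2.\qedhere
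\]
\end{proof}

\section{The three Coxeter polytopes and their normals}
\label{sec:normals}

\subsection{The dihedral angles}

Table~\ref{tab:rows} gives the census entries, with the facets numbered
\(0,\dots,6\) as in \cite[Table~1]{K}.  Each vector runs through the pairs
\(01,02,\dots,56\) in lexicographic order.  An entry \(m\ge2\) stands for the
angle \(\pi/m\), a zero for a parallel pair, and a letter for an ultraparallel
pair.

\begin{table}[ht]
\centering
\begin{tabular}{@{}cl@{}}
\toprule
polytope & Coxeter vector\\
\midrule
\(P_{11,6}\) & \(\mathtt{2232ab\ 52322\ 2220\ 442\ 22\ 2}\)\\
\(P_{11,7}\) & \(\mathtt{2232ab\ 52323\ 2220\ 442\ 22\ 2}\)\\
\(P_{11,8}\) & \(\mathtt{2232ab\ 52324\ 2220\ 442\ 22\ 2}\)\\
\bottomrule
\end{tabular}
\caption{Coxeter vectors of the three polytopes.}
\label{tab:rows}
\end{table}

Let \(e_i\) be the outward unit normal of facet \(i\), and write
\(r_i=r_{e_i}\).  The proof involves only \(e_0,\dots,e_5\).  In all three
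polytopes,
\begin{equation}
 \ip{e_0}{e_3}=\ip{e_1}{e_4}=-\frac12,\qquad
 \ip{e_3}{e_4}=\ip{e_3}{e_5}=-\frac1{\sqrt2},\qquad
 \ip{e_1}{e_2}=-\frac\varphi2.
\label{eq:angles}
\end{equation}
We assume nothing about \(\ip{e_0}{e_5}\).  The other nine pairs among these
six vectors are orthogonal.

\subsection{Coordinates at a vertex}

After an isometry, which does not change adjoint traces, we may assume that
\begin{equation}
\begin{aligned}
 e_0&=\tfrac1{\sqrt2}(0,1,-1,0,0),&\qquad
 e_3&=\tfrac1{\sqrt2}(0,0,1,-1,0),\\
 e_4&=(0,0,0,1,0),&
 e_1&=-\tfrac12(1,1,1,1,0).
\end{aligned}
\label{eq:F4}
\end{equation}
Indeed, these normalized simple roots of \(F_4\) have the same positive
definite Gram matrix as the four normals.  The resulting isometry between the
two spans extends to \(V\), since both orthogonal complements are timelike
lines.

\begin{lemma}[The normal of facet \(5\)]
\label{lem:normal}
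In these coordinates \(e_5=(x,y,-1,0,h)\) for real numbers \(x,y,h\) with
\begin{equation}
 x+y=1,\qquad x^2=\varphi y^2.
\label{eq:xy}
\end{equation}
\end{lemma}

\begin{proof}
The vector \(e_2\) is orthogonal to \(e_4,e_3,e_0\), so its three middle
coordinates vanish.  Its product with \(e_1\) is \(-\varphi/2\) and it is a
unit vector.  Hence
\[
 e_2=(\varphi,0,0,0,t),\qquad t^2=\varphi^2-1=\varphi.
\]
The products of \(e_5\) with \(e_4\) and \(e_3\) show that
\(e_5=(x,y,-1,0,h)\).  Orthogonality to \(e_1\) gives \(x+y=1\).
Orthogonality to \(e_2\) gives \(th=\varphi x\), that is, \(h=tx\).  Finally,
\(\ip{e_5}{e_5}=1\) reads \(x^2+y^2=\varphi x^2\).  Since
\(\varphi-1=1/\varphi\), this says that \(x^2=\varphi y^2\).
\end{proof}

\section{Proofs of the main theorem and its corollary}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write \(\Gamma=\Gamma_{11,j}\).  The element \(r_3r_0r_3\in\Gamma\) is the
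reflection in the unit vector
\(f=r_3(e_0)=\frac1{\sqrt2}(0,1,0,-1,0)\).  By Lemma~\ref{lem:normal}, we have
\(\ip{e_0}{e_5}=(y+1)/\sqrt2\) and \(\ip f{e_5}=y/\sqrt2\).
Lemma~\ref{lem:trace} now gives
\begin{equation}
 \tr\Ad(r_0r_5)-\tr\Ad(r_3r_0r_3r_5)=6(y+1)^2-6y^2=12y+6.
\label{eq:two-traces}
\end{equation}
Thus \(y\in k(\Gamma)\).  By \eqref{eq:xy}, \(y\ne0\) and
\((1-y)/y=\pm\sqrt\varphi\).  Hence \(\sqrt\varphi\in k(\Gamma)\).

Extend the conjugation \(\sqrt5\mapsto-\sqrt5\) to a field automorphism
\(\sigma\) of \(\C\).  Then
\[
 \sigma(\sqrt\varphi)^2=\frac{1-\sqrt5}2<0,
\]
so the restriction of \(\sigma\) to \(k(\Gamma)\) is a nonreal embedding.
Therefore \(k(\Gamma)\) is not totally real, and \(\Gamma\) is not
pseudo-arithmetic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifolds}]
This deduction is the same as in \cite{K}, and uses the inputs listed in
Section~\ref{sec:inputs}.  By E2, the orientation-preserving subgroup of
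\(\Gamma_{11,6}\) has a torsion-free subgroup \(\Lambda\) of finite index.  By
E1, the orientable manifold \(\Lambda\backslash\HH^4\) is noncompact and has
finite volume.  By E3, \(k(\Lambda)=k(\Gamma_{11,6})\), and this field is not
totally real.
\end{proof}

\section{External inputs}
\label{sec:inputs}

The main theorem uses only E1, which specifies the objects in its statement.
Inputs E2 and E3 are needed only for the corollary.

\begin{description}
\item[E1: The polytopes.]  The vectors in Table~\ref{tab:rows} are realized
by noncompact Coxeter polytopes of finite volume in \(\HH^4\) \cite{MZ}.
Their reflection groups are therefore nonuniform lattices.

\item[E2: Selberg's lemma.]  A finitely generated group of real matrices is
virtually torsion-free \cite{S}.

\item[E3: Commensurability invariance.]  A lattice in \(\PO(4,1)\) has the
same adjoint trace field as each of its finite-index subgroups \cite{V71};
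see also \cite[Section~1.2]{EM}.
\end{description}

\appendix

\section{The full trace fields, for comparison}

Nothing here is needed for the proofs above.  The same coordinates determine
all three trace fields by hand.

\begin{proposition}
\label{prop:fields}
One has \(k(\Gamma_{11,6})=k(\Gamma_{11,7})=\Q(\sqrt\varphi)\) and
\(k(\Gamma_{11,8})=\Q(\sqrt\varphi,\sqrt2)\).
\end{proposition}

\begin{proof}
Let \(c=-\ip{e_1}{e_6}\), which equals \(0,\frac12,\frac1{\sqrt2}\) for
\(j=6,7,8\) respectively.  Put \(K=\Q(\sqrt\varphi,c)\).  We have \(t\in K\),
and \(x,y\in K\) by \eqref{eq:xy}.  Since \(e_6\) is orthogonal to \(e_3\) and
\(e_4\), it has the form \((p,q,0,0,w)\).  Its products with \(e_1,e_2,e_5\)
give
\[
 p+q=2c,\qquad \varphi p-tw=-1,\qquad xp+yq-txw=0.
\]
This linear system over \(K\) has determinant
\(t\bigl(y+(\varphi-1)x\bigr)=ty/x=\pm1\), so \(e_6\in K^5\).  Every \(e_i\)
is now proportional to a vector in \(K^5\).  Hence \(\Gamma_{11,j}\) consists
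of matrices over \(K\), and \(k(\Gamma_{11,j})\subset K\) by
\eqref{eq:exterior}.

Conversely, \(r_2(e_6)=e_6+2e_2\) has product \(-(c+\varphi)\) with \(e_1\).
By Lemma~\ref{lem:trace}, the trace field contains \((c+\varphi)^2\).  It also
contains \(\sqrt\varphi\), and \(c^2\) is rational, so it contains \(c\).
\end{proof}

\begin{remark}[Agreement with the published data]
The field \(\Q(\sqrt\varphi,\sqrt2)\) has degree eight and signature
\((4,2)\), as found by computer algebra in \cite[Section~7.3]{K}.  Moreover,
the inequality \(\ip{e_0}{e_5}<0\) selects the solution
\(y=1/(1-\sqrt\varphi)\) of \eqref{eq:xy}.  For \(a=-\ip{e_0}{e_5}\) this
gives
\[
 4a^2=2(y+1)^2=6+2\varphi+4\sqrt\varphi=7+\sqrt5+2\sqrt{2+2\sqrt5},
\]
which is the census radical from which \cite{K} starts.
\end{remark}

\begin{remark}[The role of total reality]
\label{rem:definition}
Definition~1.6 in the arXiv version of \cite{EM} speaks of a ``real''
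multiquadratic extension, and the text after it treats that extension as
totally real.  Kolpakov makes total reality explicit, and we have followed
him.  The convention matters.  Over \(K=k(\Gamma_{11,j})\), the form on \(V\)
is equivalent to \(X_1^2+\dots+X_4^2-\varphi X_5^2\), which is admissible over
\(\Q(\sqrt5)\).  Also \(K\subset\R\) is multiquadratic over \(\Q(\sqrt5)\), and
\(\Gamma_{11,j}\) consists of matrices over \(K\).  So total reality is the
only part of the definition that these three lattices violate.
\end{remark}

\end{document}
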